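\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\texp}{\textsc{texp}}
\newcommand{\trp}{\textsc{trp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Fast Exploration and Rendezvous\\ in Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is a sequence of graphs on a common set of $n$ vertices, and it
is connected if each of these graphs is. Dogeas, Erlebach, Kammer, Meintrup and
Moses proved that a connected temporal graph with $r$ automorphism orbits can be
explored in $O(rn^{1+\epsilon})$ time steps for every fixed $\epsilon>0$.
Kammer, Kiefer and Meintrup recently lowered the bound to $O(rn\log^3 n)$. Both
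proofs build the walk recursively. We give a self-contained proof of the
stronger bound that takes under two pages and uses no recursion. The agent jumps
to random reachable vertices, and the durations of its jumps follow the fixed
pattern $1,2,1,4,1,2,1,8,\dots$. Rendezvous in $O(n\log^3 n)$ time steps follows.

The same walk also works without symmetry. One additional lemma shows that
$O(Dn\log^3 n)$ time steps suffice when the average temporal maximum degree
is~$D$. In particular, exploration takes near-linear time if the snapshots have
bounded degree or the underlying graph is planar.
\end{abstract}

\section{Introduction}
\label{sec:int}

Networks whose links come and go, such as timetabled transport systems, are
modelled by temporal graphs: the vertices are fixed, and each time step has its
own edge set. Even basic tasks can be slow in this model. A static connected
graph on $n$ vertices can be traversed in fewer than $2n$ moves, whereas a
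temporal graph may require $\Theta(n^2)$ time steps although it is connected at
all times~\cite{EHK21}.

We consider two such tasks, for agents that know the temporal graph in advance.
In the \emph{temporal exploration problem} (\texp), one agent has to visit every
vertex. In the \emph{temporal rendezvous problem} (\trp), two agents have to
meet without communicating and without common names for the vertices. The main
theorem of Dogeas et al.~\cite{DEKMM24} says that symmetry speeds up
exploration: if the automorphism group has $r$ orbits, then $O(rn^{1+\epsilon})$
time steps suffice. They deduce that \trp{} can be solved in $O(n^{1+\epsilon})$
time steps, whatever the value of~$r$. The purpose of this paper is to give a
simple proof of these results.

\subsection{Our Contributions}

\textbf{Upper bounds from symmetry.}
In Sections~\ref{sec:aut} and~\ref{sec:texp} we show that an orbit $S$ can be
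explored in $O(r|S|\log^3(2|S|))$ time steps (Theorem~\ref{thm:orbit}), and
hence the whole temporal graph in $O(rn\log^3 n)$ time steps
(Corollary~\ref{cor:all}). Section~\ref{sec:trp} derives the bound
$O(n\log^3 n)$ for \trp{} (Theorem~\ref{thm:trp}). These three statements imply
Theorem~11, Corollary~12 and Theorem~14 of~\cite{DEKMM24}, respectively. The
replacement of $n^\epsilon$ by $\log^3 n$ is due to Kammer, Kiefer and
Meintrup~\cite{KKM26}. Our contribution here is the proof, which uses only
elementary probability and no result from either paper.

\medskip\noindent\textbf{An upper bound without symmetry.}
Section~\ref{sec:deg} is a by-product and is not needed for the results above.
It shows that $O(Dn\log^3 n)$ time steps suffice for \texp{}, where $D$ is the
average over the vertices of their largest degree in a snapshot
(Theorem~\ref{thm:deg}). The best earlier bound in terms of $D$ that we know of
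is $O(n^{3/2}\sqrt{D\log n})$~\cite{BGMRS25}.

\subsection{Technical Overview and Challenges}

There are two things to prove about an orbit $S$. The first is that every vertex
of $S$ reaches $h$ vertices of $S$ within $O(rh)$ time steps. The difficulty is
that walks between vertices of $S$ may have to pass through other orbits, of
quite different sizes. Dogeas et al.~\cite[Lemmas~5--7]{DEKMM24} therefore count
the edges between pairs of orbits and track the reachable fraction of every
orbit, and~\cite{KKM26} follows the same route. We replace this by a cut
argument in which the sizes of the other orbits play no role. However $S$ is
split in two, both parts reach a common vertex of $S$ within $2r-1$ time steps,
so one of them reaches the other. Reachability on $S$ is a regular digraph, so
each of them reaches the other (Lemma~\ref{lem:regular}).

The second task is to turn many reachable vertices into many visited vertices.
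In~\cite{DEKMM24}, two recursively built walks are joined after one of them has
been moved by an automorphism that makes their overlap small. In~\cite{KKM26},
the second walk instead starts at a uniformly random reachable vertex of~$S$.
Such a jump has a doubly stochastic transition matrix, so later jumps cannot
concentrate the distribution of the agent again. We use these jumps and this
observation, and the credit for both belongs to~\cite{KKM26}. The analysis there
keeps repeated visits rare. To this end it shrinks the scale of the recursion by
a factor $2-1/\Theta(\log|S|)$ per level, estimates the sizes of subtrees, shows
that the start times of the calls are not random, follows transition matrices
through the recursion tree, and charges collisions to lowest common ancestors.

We let repeated visits happen, and then none of these steps is needed. All that
remains of the binary recursion is a fixed timetable: the duration of jump $i$
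is proportional to the largest power of two dividing~$i$. Any $d$ consecutive
jumps include one with more than $d/2$ possible destinations, so the agent is
back at its current vertex after $d$ jumps with probability at most $2/d$. In a
round of $|S|$ jumps, a given vertex is hit once in expectation, and
$O(\log|S|)$ times in expectation if it is hit at all. Hence it is hit with
probability $\Omega(1/\log|S|)$, and it remains to repeat the round
(Lemma~\ref{lem:ruler}).

\subsection{Related Work}

\textbf{Exploration.}
Michail and Spirakis~\cite{MS16} introduced \texp{} and gave the quadratic upper
bound for connected temporal graphs. Erlebach, Hoffmann and Kammer~\cite{EHK21}
showed that it is tight. For $r$ orbits, Dogeas et al.~\cite{DEKMM24} gave lower
bounds of $\Omega(rn)$ and, for constant $r$, of $\Omega(n\log n)$. The upper
bound of~\cite{KKM26} holds with the orbits replaced by the vertex classes of
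the two-dimensional Weisfeiler--Leman colouring, and comes with a deterministic
polynomial-time algorithm. We study only the number of time steps.

For snapshots of bounded degree, Erlebach et al.~\cite{EKLSS19} proved the bound
$O(n^{7/4})$. Bastide et al.~\cite{BGMRS25} introduced the parameter $D$ and
obtained $O(n^{3/2}\sqrt{D\log n})$. Section~\ref{sec:deg} uses the recording
device from their key lemma. Carnevale~\cite{Car26} gave examples that need
$\Omega(Dn(1+\log(n/D)))$ time steps.

\medskip\noindent\textbf{Rendezvous.}
Rendezvous of agents with different programs goes back to Alpern~\cite{Alp95}.
The temporal version and its reduction to the exploration of a smallest orbit
are from~\cite{DEKMM24}. We repeat the reduction for completeness.

\medskip\noindent\textbf{Other Related Work.}
Random paths whose position $d$ steps ahead is hard to predict, thanks to random
choices on many scales, were constructed in percolation theory by Benjamini,
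Pemantle and Peres~\cite{BPP98} and by H\"aggstr\"om and Mossel~\cite{HM98}.
Inequality~\eqref{eq:return} below is an estimate of this kind. Bounding a
hitting probability by a ratio of two expected numbers of visits is a standard
technique for Markov chains.

\section{Preliminaries}
\label{sec:pre}

\textbf{Basic terminology.}
Let $[k]=\{1,\dots,k\}$, and let $\log$ denote the binary logarithm. A
\emph{temporal graph} $\G=(G_1,\dots,G_\ell)$ consists of undirected graphs, its
\emph{snapshots}, on a common set $V$ of $n\ge2$ vertices. Their union is the
\emph{underlying graph}. Throughout, $\G$ is \emph{connected}, meaning that
every snapshot is connected. Time step $t$ lasts from time $t$ to time $t+1$.
During it, a \emph{temporal walk} either waits or crosses one edge of~$G_t$. A
walk \emph{spans} the time steps between its start and its end.

A \emph{window} is a set $I$ of consecutive time steps. We write $u\to_I v$, and
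say that $u$ \emph{reaches} $v$ in~$I$, if some temporal walk is at $u$ when $I$
begins and at $v$ when $I$ ends. Since waiting is allowed, $u\to_I u$ always
holds. The following fact is standard~\cite{EHK21,MS16}.

\begin{lemma}[Reachability]\label{lem:reach}
The set of vertices reachable from a nonempty set grows with every further time
step until it equals $V$. In particular, $u\to_I v$ for all $u,v\in V$ if
$|I|\ge n-1$.
\end{lemma}
\begin{proof}
Every snapshot has an edge leaving any nonempty proper subset of $V$.
\end{proof}

\noindent\textbf{Automorphisms.}
An \emph{automorphism} of $\G$ is a permutation of $V$ that is an automorphism
of every snapshot. Two vertices lie in the same \emph{orbit} if an automorphism
maps one to the other. The orbits partition $V$, and $r$ denotes their number.
An automorphism $\sigma$ maps temporal walks to temporal walks, so $u\to_I v$ if
and only if $\sigma(u)\to_I\sigma(v)$.

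\medskip\noindent\textbf{Temporal Exploration Problem.}
In \texp{} we look for a temporal walk that starts at a given vertex at
time~$1$, visits all of $V$, and spans few time steps. As in~\cite{DEKMM24}, we
assume $\ell\ge n^2$. For convenience we extend $\G$ by repeating $G_\ell$
forever. This changes neither orbits nor degrees. By Lemma~\ref{lem:reach}, a
fastest exploration spans at most $(n-1)^2$ time steps, so it never uses the
added snapshots.

\medskip\noindent\textbf{Temporal Rendezvous Problem.}
In \trp{}, two agents start at time~$1$ at vertices chosen by an adversary. Each
sees all of $\G$ and its own position, under its own adversarial labelling
of~$V$. The agents may run different deterministic programs but cannot
communicate. They have to be at the same vertex at the same time.

\section{Automorphism Utilities}
\label{sec:aut}

The two lemmas of this section contain all that we need from symmetry. The first
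says that an orbit is never far away.

\begin{lemma}\label{lem:near}
Let $S$ be an orbit and $I$ a window of $r-1$ time steps. Then, in $I$, every
vertex is reached by some vertex of $S$ and reaches some vertex of $S$.
\end{lemma}
\begin{proof}
The set reachable from $S$ in the first $k$ time steps of $I$ is preserved by
all automorphisms, so it is a union of orbits. By Lemma~\ref{lem:reach}, it
gains a whole orbit in each time step until it equals~$V$. This proves the first
claim. For the second, take the snapshots of $I$ in reverse order.
\end{proof}

For an orbit $S$ and a window $I$, let $H_I$ be the digraph on $S$ that has an
arc $(x,y)$ whenever $x\to_I y$, loops included. A digraph is
\emph{$d$-regular} if all its in-degrees and out-degrees equal~$d$.

\begin{lemma}[Reachability within an Orbit]\label{lem:regular}
Let $S$ be an orbit, $h\in[|S|]$, and $I$ a window of $2rh$ time steps. Then
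$H_I$ is $d$-regular for some $d\ge h$.
\end{lemma}
\begin{proof}
For every window $J$, the automorphisms of $\G$ preserve $H_J$ and act
transitively on~$S$. So all out-degrees of $H_J$ are equal, and all in-degrees
are equal. Both sum to the number of arcs, and thus $H_J$ is regular.

Now let $|J|=2r-1$ and $\emptyset\ne X\subsetneq S$. We claim that an arc of
$H_J$ leaves~$X$. Let $A$ and $B$ be the sets reachable from $X$ and from
$S\setminus X$, respectively, in the first $r-1$ time steps of~$J$. They are
nonempty, and $A\cup B=V$ by Lemma~\ref{lem:near}. The next snapshot is
connected, so $A$ and $B$ intersect or are joined by one of its edges. In either
case, some vertex is reachable from both $X$ and $S\setminus X$ after $r$ time
steps. By Lemma~\ref{lem:near}, it reaches a vertex $z\in S$ in the remaining
$r-1$ time steps. Thus $H_J$ has an arc to $z$ from $X$ and an arc to $z$ from
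$S\setminus X$, and one of the two crosses between these sets. In a regular
digraph, as many arcs leave $X$ as enter it. This proves the claim.

By the claim, the set of vertices of $S$ reachable from a fixed $x\in S$ grows
in every $2r-1$ time steps until it equals~$S$. At the end of $I$ it therefore
has at least $h$ elements.
\end{proof}

\section{Upper Bounds for TEXP}
\label{sec:texp}

Let $S\subseteq V$ and let $I$ be a window. An \emph{$h$-jump on $S$ in $I$} is
an $S\times S$ matrix $P$ with entries in $[0,1/h]$ such that every row and every
column sums to~$1$, and $P(x,y)>0$ only if $x\to_I y$. An agent at $x$ performs
the jump by choosing $y$ with probability $P(x,y)$ and walking to $y$
during~$I$. We show that $S$ can be explored quickly whenever an $h$-jump takes
time proportional to~$h$.

\begin{lemma}[Ruler Walk]\label{lem:ruler}
Let $S$ be a set of $m$ vertices and $c$ a positive integer. Suppose that, for
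every $h\in[m]$, every window of $ch$ time steps admits an $h$-jump on~$S$.
Then, from any start vertex in $S$ and any start time, there is a temporal walk
that visits all of $S$ and spans $O(cm\log^3(2m))$ time steps.
\end{lemma}
\begin{proof}
Let $h_0=m$, and for $1\le i<m$ let $h_i$ be the largest power of two that
divides~$i$. These numbers form the \emph{ruler sequence}
$1,2,1,4,1,2,1,8,\dots$. A \emph{round} consists of consecutive windows of
lengths $ch_0,\dots,ch_{m-1}$. In window $i$ the agent performs an $h_i$-jump,
fixed in advance, and lands at a vertex~$X_i$. Each power $2^k<m$ occurs at most
$m/2^k$ times among the $h_i$, so a round spans at most
$cm(1+\lceil\log m\rceil)$ time steps.

Whatever happened before jump $k$, this jump lands at each vertex with
probability at most $1/h_k$. A further jump replaces these probabilities by
weighted averages of them, because the columns of its matrix sum to~$1$. Hence
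\[
  \Pr[X_j=v\mid X_0,\dots,X_{k-1}]\le 1/h_k
  \qquad\text{for all $v\in S$ and $k\le j$.}
\]
Taking $k=0$ shows that every $X_j$ is uniform on~$S$. For $i<j$, the integers
$i+1,\dots,j$ include a multiple $k$ of $2^{\lfloor\log(j-i)\rfloor}$, and this
$k$ has $h_k>(j-i)/2$. Therefore
\begin{equation}\label{eq:return}
  \Pr[X_j=v\mid X_0,\dots,X_i]\le\frac{2}{j-i}.
\end{equation}

Fix $v\in S$, and let $Z$ be the number of indices $j$ with $X_j=v$. By
uniformity, $\E[Z]=1$. Conditioning on the first index $i$ with $X_i=v$ and
summing~\eqref{eq:return} over $j>i$ gives
\[
  \E[Z\mid Z>0]\le 1+\sum_{d=1}^{m}\frac2d\le 3+2\ln m=:\lambda.
\]
So, wherever in $S$ the round starts, it visits $v$ with probability at least
\[
  \Pr[Z>0]=\frac{\E[Z]}{\E[Z\mid Z>0]}\ge\frac1\lambda.
\]
Let the agent perform $K=\lceil\lambda\ln(2m)\rceil$ rounds. They all miss $v$
with probability at most $(1-1/\lambda)^K\le 1/(2m)$. By the union bound, the
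agent visits all of $S$ with probability at least $1/2$. The $K$ rounds span
$O(cm\log^3(2m))$ time steps.
\end{proof}

In an orbit, it suffices to jump to a uniformly random reachable vertex.

\begin{theorem}\label{thm:orbit}
Let $\G$ be a connected temporal graph with $r$ orbits, and let $S$ be one of
them. From any start vertex in $V$ and any start time, there is a temporal walk
that visits all of $S$ and spans $O(r|S|\log^3(2|S|))$ time steps.
\end{theorem}
\begin{proof}
Let $h\in[|S|]$ and let $I$ be a window of $2rh$ time steps. By
Lemma~\ref{lem:regular}, $H_I$ is $d$-regular with $d\ge h$, so its adjacency
matrix divided by $d$ is an $h$-jump. Walk to $S$ in $r-1$ time steps
(Lemma~\ref{lem:near}), and apply Lemma~\ref{lem:ruler} with $c=2r$.
\end{proof}

The main theorem of~\cite{DEKMM24} follows.

\begin{corollary}\label{cor:all}
A connected temporal graph with $n$ vertices and $r$ orbits can be explored from
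any start vertex in $O(rn\log^3 n)$ time steps, and hence in
$O(rn^{1+\epsilon})$ time steps for every fixed $\epsilon>0$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:orbit} to each orbit in turn. The sizes of the orbits sum
to~$n$.
\end{proof}

\section{Upper Bound for TRP}
\label{sec:trp}

As in~\cite{DEKMM24}, one agent waits in a smallest orbit and the other searches
it. The small size of this orbit cancels the factor $r$ in
Theorem~\ref{thm:orbit}.

\begin{theorem}\label{thm:trp}
There is a pair of deterministic programs that solves \trp{} within
$O(n\log^3 n)$ time steps in every connected temporal graph with $n$ vertices.
\end{theorem}
\begin{proof}
Each agent numbers the vertices by $[n]$ so that the sequence of adjacency
matrices of $G_1,\dots,G_\ell$ is lexicographically smallest. Among the orbits
of minimum size, it selects the one that contains the smallest number. Both
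agents obtain the same matrices and thus select the same set of numbers. Their
numberings differ by an automorphism of $\G$, which maps every orbit to itself.
So they select the same orbit $S$, and $|S|\le n/r$.

The first agent walks to $S$ in $r-1$ time steps (Lemma~\ref{lem:near}) and
stays there. The second waits for $r-1$ time steps and then follows a fastest
walk that visits all of $S$, which it finds by exhaustive search. By
Theorem~\ref{thm:orbit}, they meet within $O(r|S|\log^3 n)=O(n\log^3 n)$ time
steps. By Lemma~\ref{lem:reach}, they also meet within $r-1+(n-1)^2<\ell$ time
steps, so no added snapshot is used.
\end{proof}

\section{Upper Bound for TEXP without Automorphisms}
\label{sec:deg}

Lemma~\ref{lem:ruler} does not mention symmetry, and we now obtain its jumps
from small degrees instead. Let $d(v)=\max_t\deg_{G_t}(v)\ge1$. The
\emph{average temporal maximum degree}~\cite{BGMRS25} of $\G$ is
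$D=\frac1n\sum_{v\in V}d(v)$.

Give each vertex $v$ a set of $d(v)$ \emph{ports}, and in each snapshot assign
distinct ports of $v$ to the edges at~$v$. Let $S$ be the set of all $m=Dn$
ports. For ports $x$ and $y$, write $x\to_I y$ if the vertex of $x$ reaches the
vertex of $y$ in~$I$. The definition of a jump and the proof of
Lemma~\ref{lem:ruler} apply word for word to this set $S$, where an agent at a
port stands on the vertex of that port.

In the next proof, the rule for recording and its properties (a)--(c) are taken
from Bastide et al.~\cite{BGMRS25}, who use them to find one walk between two
vertices of a given set. We combine them with a flow argument to obtain a whole
jump.

\begin{lemma}\label{lem:ports}
For every $h\in[m]$, every window $I$ of $8h$ time steps admits an $h$-jump on
the set $S$ of ports.
\end{lemma}
\begin{proof}
If $8h\ge n$, then by Lemma~\ref{lem:reach} the matrix with all entries $1/m$ is
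an $h$-jump. So assume $8h<n\le m$.

Form a network on two copies of $S$. Join a source to each port of the first
copy, and each port of the second copy to a sink, by arcs of capacity~$1$.
Whenever $x\to_I y$, add an arc of capacity $1/h$ from the first copy of $x$ to
the second copy of~$y$. A flow of value $m$ is an $h$-jump. For
$A,B\subseteq S$, let
\[
  F=\{(x,y)\in A\times B: x\to_I y\}.
\]
The cut whose source side contains exactly $A$ from the first copy and
$S\setminus B$ from the second has capacity $(m-|A|)+(m-|B|)+|F|/h$. The maximum
value of a flow equals the minimum capacity of a cut~\cite{FF56}. So it suffices
to show, for all $A$ and $B$ with $|A|+|B|>m$, that
\begin{equation}\label{eq:cut}
  |F|\ge h(|A|+|B|-m)=h(|A\cap B|-|C|),
  \qquad\text{where } C=S\setminus(A\cup B).
\end{equation}
Let $L$ be the set of ports in $A\cap B$ that belong to fewer than $2h$ pairs
of~$F$. A pair contains at most two ports, so $|F|\ge h(|A\cap B|-|L|)$. It
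remains to prove $|L|\le|C|$.

Let $x\in L$ be a port of the vertex $v$, and let $t\in I$. Let $Q_t(x)$ be the
set of vertices $u$ such that some temporal walk is at $v$ when $I$ begins,
waits at $u$ during time step $t$, and is back at $v$ when $I$ ends. This set
contains~$v$. It is not all of $V$, since otherwise $x$ would belong to
$|A|+|B|-1\ge m>2h$ pairs of~$F$. So we can choose an edge $\{u,w\}$ of $G_t$
with $u\in Q_t(x)$ and $w\notin Q_t(x)$. We say that $x$ \emph{records}, in time
step $t$, the port of $w$ assigned to this edge. The following properties hold.
\begin{enumerate}
\item[(a)] Starting when $I$ begins, $v$ reaches $w$ by time $t+1$. Starting at
  time $t$, $w$ reaches $v$ by the end of~$I$. Both walks cross $\{u,w\}$ in
  time step~$t$.
\item[(b)] The port $x$ records no port three times. Indeed, if it recorded a
  port of $w$ in time steps $t_1<t_2<t_3$, then (a) for $t_1$ and $t_3$ would
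  give $w\in Q_{t_2}(x)$.
\item[(c)] If $x,y\in L$ record the same port of $w$ in time steps $s\le t$,
  respectively, then $x\to_I y$. For $s<t$, this follows from (a) by waiting
  at~$w$. For $s=t$, both have chosen the same edge $\{u,w\}$, and we go through
  $u\in Q_t(x)\cap Q_t(y)$.
\end{enumerate}
By (b), each $x\in L$ records at least $4h$ different ports. By (a), each of
these that lies in $A\cup B$ forms a pair of $F$ with~$x$. Hence $x$ records at
least $2h$ ports of~$C$. By (c), any two ports of $L$ that record a common port
form a pair of $F$, so each port is recorded by at most $2h$ ports of~$L$.
Double counting gives $2h|L|\le2h|C|$, which proves~\eqref{eq:cut}.
\end{proof}

\begin{theorem}\label{thm:deg}
A connected temporal graph with $n$ vertices and average temporal maximum degree
$D$ can be explored from any start vertex in $O(Dn\log^3 n)$ time steps.
\end{theorem}
\begin{proof}
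By Lemma~\ref{lem:ports}, we can apply Lemma~\ref{lem:ruler} to the ports, with
$c=8$ and $m=Dn\le n^2$. Every vertex has a port, so the walk can start at any
vertex and visits all of~$V$.
\end{proof}

The parameter $D$ is at most the largest degree in a snapshot, and at most the
average degree of the underlying graph. So $O(n\log^3 n)$ time steps suffice if
the snapshots have bounded degree, or if the underlying graph is planar or has
bounded treewidth.

\section{Conclusions \& Future Work}

Fast exploration of temporal graphs with few orbits rests on two facts. In
$O(rh)$ time steps, reachability within an orbit is regular of degree at
least~$h$. And random jumps timed by the ruler sequence revisit a vertex only
logarithmically often per round, in expectation. The second fact needs no
symmetry, which is why it also gives near-linear exploration for small degrees.

For constant $r$, for constant $D$, and for \trp{}, a factor of $\log^2 n$
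separates the upper bounds from the lower bounds of $\Omega(n\log n)$
in~\cite{DEKMM24,EHK21}. Our three logarithms come from the length of a round,
the repeated visits within a round, and the union bound. The analysis counts
only the vertices at which jumps end. Counting the vertices passed on the way
might be a first step towards closing the gap.

\end{document}
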